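# Annihilation and wall loss of vortex–antivortex pairs in toroidal Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how a weakly damped vortex–antivortex pair decays in a hard-walled toroidal condensate of radii $R_1<R_2$, within the dissipative point-vortex model. As the friction coefficient $\gamma$ and the core size $\xi$ tend to zero, a mirror-symmetric pair annihilates with probability $p=2(R_2-R_1)/[\pi(R_1+R_2)+2(R_2-R_1)]$. Otherwise it is lost at a wall. For a pair placed at random, the annihilation probability is instead of order $(\gamma+\xi/R_2)^{2(1-p)}$, with an exponent that varies continuously with the shape of the trap. The same power is the sharp scale of initial asymmetry at which one law gives way to the other. The results are proved for all aspect ratios.

## I. Introduction

A vortex in a trapped superfluid can disappear by annihilating with an antivortex or by reaching the boundary. The simplest system in which these processes compete is a single confined pair.

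Martikainen *et al.* [1] proposed creating such a pair in a toroidal condensate. Their two vortices are mirror images of each other and bounce periodically, a motion they explained with image vortices. They left open whether dissipation ends this motion by annihilation or at the walls.

The conservative problem is now well understood. The images can be summed with theta functions [2–5], and the two-vortex motion is integrable and has been classified [6]. In a general domain a tight dipole flies straight, splits at the wall, and re-forms where its two members meet again. This billiard limit was studied by Drivas, Glukhovskiy and Khesin [7] and by Féjoz and Wang [8].

Friction is commonly described by the dissipative point-vortex model [9]. It has been derived from damped Gross-Pitaevskii equations in simply connected geometries [10] and compared with measurements on dipoles [11]. The collapse of a damped dipole has recently been analyzed in a periodic box [12], where there is no wall. We know of no earlier analytical result for the probability that annihilation precedes wall loss.

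Here we obtain this probability for the torus. We state the model and the results in Sec. II and derive exact reduced equations in Sec. III. Nearly symmetric pairs are treated in Sec. IV and arbitrary pairs in Sec. V. Section VI discusses the limits of the model.

## II. Vortex decay and its outcome

We set $\hbar/m=R_2=1$. The vortices have charges $\kappa_1=1$, $\kappa_2=-1$ and polar coordinates $(r_i,\theta_i)$. As in the image calculation of Ref. [1], the density is uniform, the walls are hard, and there is no circulation around the hole. The motion obeys

$$\dot{\mathbf r}_i=-\kappa_i\,\hat{\mathbf z}\times\nabla_iH-\gamma\nabla_iH ,\qquad \gamma>0. \tag{1}$$

We write the energy, given in Eq. (6), as $H=\ln D$. The length $D$ decreases with time. It reduces to the separation for a tight dipole in the bulk, and to $2\sqrt{d_1d_2}$ for separated vortices at small distances $d_i$ from one wall.

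We stop the motion when $D$ reaches a core size $\xi\ge0$, and discard initial states with $D\le\xi$. The outcome is *annihilation* if $|\mathbf r_1-\mathbf r_2|\le2\xi$ at that moment, and *wall loss* otherwise. For $\xi=0$, annihilation means a collision at an interior point.

Let $\varrho=\sqrt{r_1r_2}$, $\phi=\theta_1-\theta_2$ and $L=r_1^2-r_2^2$. Mirror-symmetric pairs have $L=0$. For $0<\phi<2\pi$, the point with polar coordinates $(\varrho,\phi/2)$ lies in a half annulus, whose straight sides correspond to annihilation. Denoting its perimeter by $\mathcal P$, we define

$$\mathcal P=\pi(R_1+R_2)+2(R_2-R_1),\quad p=\frac{2(R_2-R_1)}{\mathcal P},\quad \beta=2(1-p),\quad \ell=\gamma+\xi. \tag{2}$$

Note that $1<\beta<2$.

**Result 1.** *Let $L=\epsilon u$ initially, where $\epsilon\ge0$ and $(\varrho,\phi,u)$ has any fixed probability density. Let $\ell\to0$ and $\epsilon/\ell^\beta\to0$. Then the final position of $(\varrho,\phi/2)$ becomes uniformly distributed along the boundary of the half annulus. In particular,*

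$$P_{\rm ann}\to p,\qquad P_{\rm inner\ wall}\to\frac{\pi R_1}{\mathcal P},\qquad P_{\rm outer\ wall}\to\frac{\pi R_2}{\mathcal P}. \tag{3}$$

**Result 2.** *Let the two vortices start at independent, uniformly distributed points. There are constants $c,C>0$, depending only on $R_1/R_2$, such that for all sufficiently small $\ell$,*

$$c\,\ell^{\beta}\le P_{\rm ann}\le C\,\ell^{\beta}. \tag{4}$$

Result 2 shows that the condition on $\epsilon$ in Result 1 is sharp. A bounded density in $(\varrho,\phi,u)$ gives a density $O(1/\epsilon)$ in $(\varrho,\phi,L)$, so $P_{\rm ann}=O(\ell^\beta/\epsilon)$. By $L^1$ approximation, $P_{\rm ann}\to0$ for every density when $\epsilon/\ell^\beta\to\infty$.

The exponent has a simple heuristic origin. Along a wall, friction reduces $d_1^2$ and $d_2^2$ at equal rates, so the relative asymmetry grows as $D^{-2}$. In free flight it stays constant. Since a fraction $1-p$ of the energy is lost along the walls, the net growth is $D^{-2(1-p)}$. The following sections give the proofs.

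## III. Images method with friction

### A. Exact equations

Put $a=\ln(R_2/R_1)$, $q=e^{-a}$, $w=\ln(r/R_1)+i\theta$, and

$$\vartheta(w)=2\sinh\frac w2\prod_{n\ge1}\frac{(1-q^{2n}e^{w})(1-q^{2n}e^{-w})}{(1-q^{2n})^2}. \tag{5}$$

This odd function satisfies $\vartheta(w+2\pi i)=-\vartheta(w)$ and $\vartheta(w+2a)=-e^{w+a}\vartheta(w)$. The stream function of the pair and its images is [2,5]

$$\psi=\ln\left|\frac{\vartheta(w-w_1)\,\vartheta(w+\bar w_2)}{\vartheta(w+\bar w_1)\,\vartheta(w-w_2)}\right| .$$

It is constant on each wall and gives no circulation around the hole. Let $s=\ln(r_1r_2/R_1^2)$ and $\delta=\ln(r_1/r_2)$. The regular part of $\psi$ has gradient $-\kappa_i\nabla_iH$ at vortex $i$, where

$$D^2=e^{2H}=\varrho^2\,\vartheta(s+\delta)\,\vartheta(s-\delta)\left|\frac{\vartheta(\delta+i\phi)}{\vartheta(s+i\phi)}\right|^2 . \tag{6}$$

To separate the variables, let $Z=d\ln\vartheta/dw$ and

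$$\wp_0(w)=-\frac{dZ}{dw}=\sum_{n\in\mathbb Z}\frac1{4\sinh^2(w/2+na)},$$

which is the Weierstrass function up to a constant. The ratio $\vartheta(v+s)\vartheta(v-s)/[\vartheta(v+\delta)\vartheta(v-\delta)]$ is elliptic in $v$. It is fixed by its residues $\mp\vartheta(s+\delta)\vartheta(s-\delta)/\vartheta(2\delta)$ at $v=\pm\delta$ and by its zero at $v=s$. Evaluating it at $v=i\phi$ gives

$$\frac{\varrho^2}{D^2}=\frac{Z(s-\delta)-Z(s+\delta)+Z(i\phi+\delta)-Z(i\phi-\delta)}{\vartheta(2\delta)} . \tag{7}$$

For $L=0$ the right side is $\wp_0(s)-\wp_0(i\phi)$, a form of Greenhill's one-vortex solution [13]. In this case $D$ vanishes on the boundary of the rectangle $0<s<2a$, $0<\phi<2\pi$, and $\partial_\phi D=0$ only at $\phi=\pi$. There $\partial_s^2\ln D=\wp_0(s+i\pi)-\wp_0(s)<0$. Hence $D$ has a single critical point, a maximum, and all other frictionless symmetric orbits are closed curves around it.

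Since $L=2\varrho^2\sinh\delta$, we may write $H=h(s,\phi,L)$. From now on a prime denotes $d/d\tau$, with $d\tau=2\varrho^{-2}\cosh\delta\,dt$. Equation (1) becomes

$$s'=h_\phi-\gamma h_s,\qquad \phi'=-h_s-\gamma h_\phi,\qquad L'=-4\gamma\varrho^4h_L . \tag{8}$$

In terms of $H(s,\phi,\delta)$ we have $h_s=H_s-H_\delta\tanh\delta$ and $2\varrho^2h_L=H_\delta/\cosh\delta$. The energy decays as $(\ln D)'=-\gamma N$, where $N=h_s^2+h_\phi^2+4\varrho^4h_L^2$.

"Volume" will mean the measure $ds\,d\phi\,dL$. The uniform measure of Result 2 is this volume times a constant multiple of $dt/d\tau$, so the two are comparable. Let $e^{\Lambda}$ be the expansion of volume along an orbit. The divergence of (1) is $-\gamma\sum_i\nabla_i^2H$, and only the factors $\vartheta(s\pm\delta)$ in (6) contribute to it. Therefore

$$\Lambda'=\gamma\,\frac{e^{-\delta}\wp_0(s+\delta)+e^{\delta}\wp_0(s-\delta)}{\cosh\delta}\ \ge\ c\gamma . \tag{9}$$

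Here and below $c,C$ are positive constants independent of $\gamma$ and $\xi$, and $\asymp$ means equality up to such constants. As the total volume is finite, almost every orbit ends in finite time.

We compute probabilities from phase fluxes, as in the theory of capture at a separatrix [14]. Suppose that a bundle of orbits has flux $\Phi$ through a level set of $D$. Suppose also that each orbit then gains at least $\Lambda_0$ in $\Lambda$, and afterwards spends a time at least $T$ in a region $G$. Liouville's formula gives

$$\Phi\le e^{-\Lambda_0}\,{\rm vol}(G)/T. \tag{10}$$

### B. Low energies

Define $b=L/2D$, which for a free dipole is its signed impact parameter about the trap center. We work in the region

$$\mathcal U=\{D\le D_*,\ |b|\le2\},$$

with $D_*$ small and fixed. Here $\delta=O(D)$. Take $|\phi|\le\pi$, and let $\sigma=\min(s,2a-s)$ and $\chi=d\sigma/ds=\pm1$. Separating the poles in (7) gives

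$$k^2\equiv\frac{\varrho^2}{D^2}\,\frac{\vartheta(2\delta)}{2\delta}=\frac1{\sigma^2-\delta^2}+\frac1{\phi^2+\delta^2}+Q . \tag{11}$$

The remainder $Q$ is even in $\phi$ and in $\delta$, and is bounded together with its derivatives on either side of $s=a$. Set

$$A=\frac{k^{-2}}{\sigma^2-\delta^2},\quad B=\frac{k^{-2}}{\phi^2+\delta^2},\quad \nu=k\delta,\quad \eta=k^2\sigma A^2=kA^{3/2}\sqrt{1+\nu^2A}. \tag{12}$$

Up to relative errors $O(D^2)$ we have $A+B=1$, $k=\varrho/D$ and $\nu=b/\varrho$. Also $A,B\ge cD^2$ and $k^2\phi^2=1/B-\nu^2$. Differentiating (11),

$$\begin{aligned}
h_s&=\chi\eta+\tfrac12-\nu^2(B^2-A^2)+O(D^2),\\
h_\phi&=\phi\,[k^2B^2+O(D^2)],\qquad H_\delta=\delta\,[k^2(B^2-A^2)+O(1)].
\end{aligned} \tag{13}$$

Thus, up to $O(DA+D^2)$,

$$N/k^2=A^3(1+\nu^2A)+B^3(1-\nu^2B)+\nu^2(B-A)^2 .$$

These three nonnegative terms cannot all be small, so $N\asymp D^{-2}$. Equations (8) and (9) now give

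$$\begin{aligned}
-(\ln D)'&=\gamma k^2\,[\,1-3AB+2\nu^2A^2(A-B)\,],\\
(\ln|b|)'&=\gamma k^2\,[\,A(3A-1)+2\nu^2A^2(A-B)\,],\\
\Lambda'&=\gamma k^2\,[\,2A(1+2\nu^2A)\,],
\end{aligned} \tag{14}$$

with an error $O(DA+D^2)$ in each bracket. In particular, $\ln|b|$ and $\Lambda$ change by $O(1)$ when $D$ changes by a bounded factor.

At $|b|=2$ we have $B\le\nu^{-2}<0.3$, so $|b|$ is increasing. Orbits therefore cannot enter $\mathcal U$ through $|b|=2$. At annihilation $|b|<2$, because $|L|<2|\mathbf r_1-\mathbf r_2|$. Hence *every annihilating orbit lies in $\mathcal U$ whenever $D\le D_*$.*

We divide the motion using $y=\varrho^2\phi/D$. By (8) and (13),

$$y'=\frac{\varrho^2F}{D}+O\!\left(\frac{\gamma|y|}{D^2}\right),\qquad F\equiv\phi h_\phi-h_s=\tfrac12-\chi\eta+O(A). \tag{15}$$

A maximal time interval with $|y|\ge3$ is called a *lap*, and one with $|y|\le3$ a *transit*. On a lap $B\le1/8$, so both vortices are near the same wall and $-\chi\phi'\asymp1/D$. At $|y|=3$ the sign of $y'$ is $-\chi$. A complete lap therefore changes $\phi$ by $2\pi-O(D)$. If $D\ge K\gamma$, with $K$ a large constant, it lasts a time $\asymp D$ and raises $\ln|b|$ by at least $c\gamma/D$.

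### C. The last stage

Suppose that $D\le\gamma/n$ with $n$ large. For a tight dipole away from the walls, $H=\ln d$ plus a smooth function, where $d$ is the separation. Then $\dot d=-2\gamma/d+O(1)\le-\gamma/d$, while the speeds are $O(1/d)$. The pair annihilates within a distance $O(1/n)$.

For two separated vortices near a wall, with $d_i\asymp D$, we have $H=\frac12\ln(d_1d_2)$ plus a smooth function. Then $\dot d_i=-\gamma/2d_i+O(1)$, and wall loss likewise follows within a distance $O(1/n)$.

## IV. Nearly symmetric pairs

### A. Growth of the asymmetry

Let $|b|\le b_0$, with $b_0$ small and fixed. On a transit $B\ge c$ and $k^2\phi^2\ge1/2$. Hence $\phi$ keeps its sign, and $s'$ has that sign and magnitude $\asymp1/D$. By (15), a transit that begins at one wall ends at the other. The point $(\varrho,\phi/2)$ thus circles the half annulus within $O(D)$ of its boundary, with two laps and two transits per cycle.

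We measure its progress by $dl=\varrho|d\phi|/2$ on laps and $dl=\varrho|ds|/2$ on transits. This is arc length along the boundary, up to $O(D)$ per cycle. Put $\omega=\min(A,B)+b^2+D+\gamma$. Equation (13) gives $l'=\frac12Dk^2[1+O(\omega)]$, and (14) becomes

$$\frac{dD}{dl}=-2\gamma\,[1+O(\omega)],\qquad \frac{d\ln|b|}{dl},\ \frac{d\Lambda}{dl}=\frac{4\gamma}{D}\,[\mathbf 1_{\rm lap}+O(\omega)] . \tag{16}$$

At a distance $x$ from the nearest corner we have $x\ge cD$ and $\min(A,B)\le CD^2/x^2$. This term therefore integrates to $O(D)$ per cycle.

For $D\ge K\gamma$, one cycle lowers $\ln D$ by $2\gamma\mathcal P/D$ and raises both $\ln|b|$ and $\Lambda$ by $4\pi\gamma(R_1+R_2)/D$. The relative errors are $O(D+b^2+\gamma/D)$, and the ratio of the increments is $\beta$. In particular $|b|$ grows at least as fast as $D^{-\beta/2}$, so all three errors are integrable in $\ln D$. Summing from a level $D_+\le D_*$ down to $D_-\ge K\gamma$, we obtain

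$$\Delta\ln|b|,\ \Delta\Lambda=\beta\ln\frac{D_+}{D_-}+O\!\left(D_++b_-^2+\frac{\gamma}{D_-}\right), \tag{17}$$

where $b_-$ is the final value of $b$. Incomplete cycles are included in the last error term.

We choose $b_0$, $1/K$ and $D_*$ so small that the error is less than $\ln2$. Then $|b_-|\le b_0/2$ guarantees $|b|\le b_0$, and hence (17), all the way back to $D_*$.

### B. Proof of Result 1

We use the variables $(s,\phi,u)$, whose volume expands at the same rate (9). For $\epsilon=0$ we let $u$ obey the linearized equation for $L$, and read $\ln|u/D|$ for $\ln|b|$ in (17). By $L^1$ approximation we may assume that the initial density $f(s,\phi,u)$ is smooth, with compact support avoiding the maximum of $D$.

Fix a small level $D_{\rm I}$ and a large number $n$. Put $D_{\rm II}=\max(\xi,n\gamma)$ and $D_{\rm III}=\max(\xi,\gamma/n)$. We let $\ell\to0$ first, and then $n\to\infty$ and $D_{\rm I}\to0$.

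For $D\ge D_{\rm I}$, the motion is a regular perturbation of the closed orbits of Sec. III A. We use the one-phase averaging theorem [14]: if the fast frequency does not vanish, the slow variables follow the averaged equations within $O(\gamma)$ for times $O(1/\gamma)$. We apply it to $D$, $u$, $\Lambda$ and $\gamma\int fe^{\Lambda}d\tau$. It shows in particular that $u=O(1)$ at $D_{\rm I}$. Equations (14) and (17) then give $b=O(\epsilon/\ell^\beta)\to0$ down to $D_{\rm III}$.

Consider the point where the orbit crosses $D=D_{\rm II}$. Its probability density relative to the flux is

$$\int_{-\infty}^0 f\,e^{\Lambda(\tau)-\Lambda(0)}\,d\tau,$$

taken along the backward orbit. Compare two backward orbits that start with the same $u$ at different places on this level. By (17), they reach $D_{\rm I}$ with values of $\ln|u|$ and $\Lambda$ that differ by $O(D_{\rm I}+1/n)+o(1)$.

By averaging, $\gamma$ times the integral started from $D_{\rm I}$ converges uniformly to a continuous, compactly supported function of $u$ alone. The limiting equation for $u$ is linear, so changing $D_{\rm I}$ only rescales this function and its argument. The density relative to the flux therefore becomes independent of the position along the level curve.

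The flux per unit length of this curve in the $(s,\phi)$ plane is $\gamma N/(h_s^2+h_\phi^2)^{1/2}=(\gamma\varrho/D)[1+O(\omega)]$. The flux is thus asymptotically proportional to $dl$, and the crossing point becomes uniform in arc length.

Between $D_{\rm II}$ and $D_{\rm III}$, Eq. (16) advances every orbit by the same arc length, $(D_{\rm II}-D_{\rm III})/2\gamma+o(1)$. This preserves uniformity. If $D_{\rm III}=\xi$, the motion has ended. Otherwise we discard small neighborhoods of the four corners, whose probability is proportional to their size. By Sec. III C the remaining orbits end within $O(1/n)$. In both cases the outcome is annihilation on the straight sides and wall loss on the arcs. This proves Result 1.

## V. Arbitrary pairs

### A. Lower bound

Take the states on the level $D=\max(\xi,\gamma/n)\asymp\ell$ with $\varrho$ in the middle third of $(R_1,R_2)$ and $|b|\le b_1$. For a large fixed $n$ they all annihilate, by Sec. III C. Their flux is $\int\gamma N|h_\phi|^{-1}ds\,dL\asymp\gamma$.

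Follow them backward. If the constant $b_1$ is small, (14) gives $|b|\le b_0/2$ at $D=K\ell$. By (17), their flux through every level between $D_*/2$ and $D_*$ is at least $c\gamma\ell^\beta$. Crossing this range takes a time $\asymp1/\gamma$, so these orbits fill a volume of at least $c\ell^\beta$.

### B. Trapping at the inner wall

The upper bound requires control of all $|b|\le2$. A dipole with $|b|\approx R_1$ can circle the inner wall without splitting, and its asymmetry then fails to grow. We show that a long delay forces the orbit to stay in a set of very small volume.

Consider a *shell* $D_j\le D\le2D_j$, where $D_j=2^jK\ell$, lying below both $D_*$ and $|\ln\ell|^{-3}$. Put $\lambda=\ell D_j^{-2/3}\le\ell^{1/3}$. On a transit define

$$V=y\,g(F),$$

where $g(F)$ is $F$ truncated to the interval $[-\frac14,\frac14]$. By (12), $A\le CD^{2/3}(1+\eta)$. Hence, where $|F|\ge1/4$, Eq. (15) gives $|F|\ge c(1+\eta)$ and $DV'\ge c(1+\eta)$.

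Where $|F|\le1/4$, Eq. (15) forces $\chi=1$ and $\eta\asymp1$, so that $\sigma\asymp D^{2/3}$. Write $\sigma=D_j^{2/3}\hat\sigma$, $\phi=D_j\hat\phi$ and $\delta=D_j\hat\delta$. Equations (11)–(13) give

$$F=\frac12-\frac{\hat\phi^2+\hat\delta^2}{\hat\sigma^3}+O(D^{2/3}).$$

This holds together with two derivatives in the scaled variables, on the set where $\hat\sigma\asymp1$ and $\hat\phi^2+\hat\delta^2\asymp1$. Since $F$ is even in $\phi$,

$$F_s\asymp D^{-2/3},\qquad F_\phi=O(|y|/D),\qquad F_L=O(1/D).$$

In this region $s'=(y/D)[1+O(D^{2/3})]+O(\gamma)$, $\phi'=O(1)$ and $L'=O(\gamma/D)$. With $Y=yD^{-1/3}$ it follows that

$$DV'=D(y'F+yF')\ge c(F^2+Y^2)-C\lambda|Y| .$$

Define $E=F^2+Y^2$ where $|F|\le1/4$, and $E=1$ elsewhere. Throughout a transit we then have

$$D_jV'\ge cE-C\lambda^2,\qquad D_jV'\ge c(1+\eta)-C. \tag{18}$$

Let $S_j$ be the part of the shell in $\mathcal U$ where $|y|\le3$ and $E\le C_1\lambda^2$, with $C_1$ large. Suppose that a transit spends a time $T$ in the shell, of which $T_S$ is spent in $S_j$. We claim that

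$$T\le CD_j+2T_S,\qquad \int A\,d\tau\le CD_j^{2/3}(D_j+T). \tag{19}$$

The second bound follows by integrating the second inequality in (18), since $|V|<1$.

For the first, put $v=C_2D_j^{1/3}\lambda^2$ with $C_2$ large. Where $|F|\le1/4$ we have $|V|\le D^{1/3}E$. Thus, whenever $|V|\ge v$, either $V'\ge c/D_j$ or $V'\ge c|V|D_j^{-4/3}$. The times with $|V|<v$ therefore form a single interval $I$. The time outside $I$ is at most $CD_j+CD_j^{4/3}|\ln v|$, which is $O(D_j)$ because $v\ge\ell^2$ and $D_j\le|\ln\ell|^{-3}$.

On $I$, Eq. (18) gives $c\int_IE\,d\tau\le C\lambda^2|I|+2D_jv$. For large $C_1$, the time spent in $I$ but outside $S_j$ is then at most $|I|/2+CD_j^{4/3}$. This proves (19).

In $S_j$ we have $|L|\le CD_j$ and $|\phi|\le C\lambda D_j^{4/3}$. At fixed $L$ and $\phi$, the estimate of $F_s$ confines $s$ to an interval of length $C\lambda D_j^{2/3}$. Hence

$${\rm vol}(S_j)\le C\ell^2D_j^{5/3}. \tag{20}$$

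An annihilating orbit crosses the shell in a time $\asymp D_j^2/\gamma$. Call it *trapped* in this shell if it spends more than $c_1D_j^2/\gamma$ in $S_j$, with $c_1$ small. If it is not trapped, (19) shows that it completes $\asymp D_j/\gamma$ laps. These raise $\ln|b|$ by a fixed positive amount. By (14) and (19), the transits lower it by at most $CD_j^{2/3}$. For small $D_*$, each shell without trapping thus multiplies $|b|$ by at least a fixed factor greater than one.

Since $|b|\le2$ on annihilating orbits, there is a fixed integer $M$ with the following property. *If $|b|>b_0/2$ at $D=D_j$, with $j\ge M$, then the orbit is trapped in one of the next $M$ shells.*

### C. Upper bound

Let $\Phi(\bar D)$ be the flux of annihilating orbits through a level $\bar D$ between $2K\ell$ and $D_*$. We show that

$$\Phi(\bar D)\le C\gamma\,(\ell/\bar D)^\beta. \tag{21}$$

In $\mathcal U$ we have $L=O(D)$, and either $\sigma$ or $\phi$ is $O(D)$. The part of $\mathcal U$ with $D\le2K\ell$ therefore has volume $O(\ell^2)$. Each of the orbits considered spends a time of at least $c\ell^2/\gamma$ there.

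Let $J$ be the largest index with $D_J\le\min(\bar D,|\ln\ell|^{-3})$. If $J\le M$, then $\bar D\asymp\ell$ and (10) gives (21) at once. Otherwise we sort the orbits by the smallest index $j\le J$ for which $|b|\le b_0/2$ at $D_j$. By (17), such an orbit gains $\beta\ln(\bar D/D_j)+O(1)$ in $\Lambda$ before reaching $D_j$. There are three cases.

(i) If $j\le M$, applying (10) to the part of $\mathcal U$ with $D\le2K\ell$ bounds the flux by $C\gamma(\ell/\bar D)^\beta$.

(ii) If $M<j\le J$, the orbit is trapped in one of the $M$ shells below $D_{j-1}$. Equations (10) and (20) bound the flux by $C\gamma\ell^2D_j^{-1/3}(D_j/\bar D)^\beta$. The sum over $j$ is at most $C\gamma\ell^2\bar D^{-1/3}$.

(iii) If there is no such $j$, the orbit is trapped in one of the $M$ shells below $D_J$. The flux is at most $C\gamma\ell^2\max(\bar D^{-1/3},|\ln\ell|)$.

Because $1<\beta<2$, all three contributions satisfy (21).

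It remains to convert flux into volume. By (9), the annihilating initial states with $D\ge D_*$ have volume at most

$$\Phi(D_*)\int_0^\infty e^{-c\gamma\tau}d\tau\le C\ell^\beta .$$

Since $N\asymp D^{-2}$, those with $2K\ell\le D\le D_*$ have volume at most

$$\frac C\gamma\int\Phi(D)\,D\,dD\le C\ell^\beta\int_0^{D_*}D^{1-\beta}dD\le C\ell^\beta .$$

The rest have volume $O(\ell^2)$. This proves Result 2.

## VI. Conclusions

Our results concern the point-vortex equation (1), with a cutoff at fixed energy. We have not derived them from the Gross-Pitaevskii equation, and they omit sound emission, density gradients and persistent currents. The constants in (4) have not been computed. Thermal diffusion of the vortices [15] is also omitted. It would supply asymmetry continuously and may limit the observation of Eq. (3).

Within this model, the question left open in Ref. [1] has a quantitative answer. Both annihilation and wall loss occur for symmetric pairs, in proportions fixed by the trap geometry alone. Friction amplifies any departure from symmetry, so annihilation is rare for a generic pair.

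For $R_1/R_2=0.6$, for example, about 14% of symmetric pairs annihilate. For random pairs the fraction is of order $(\gamma+\xi/R_2)^\beta$ with $\beta\approx1.73$. Over all aspect ratios, $\beta$ ranges from $2\pi/(\pi+2)\approx1.22$ for a small hole to $2$ for a thin ring. Experiments that create dipoles at chosen positions [11] could test this dependence by varying the inner radius.
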